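\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Integral inequalities via the maximum principle]{Integral inequalities for holomorphic maps via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y. Zhang's integral inequalities for holomorphic maps between Hermitian manifolds. After one conformal change of the domain metric, each inequality follows from the second derivative test at a single point. No regularization of a logarithm, Kato inequality or study of the zeros of the differential is needed. As an application, we determine all pairs of K\"ahler metrics for which the identity map gives equality in the first inequality.
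\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Schwarz lemmas of Chern \cite{Ch}, Lu \cite{Lu}, Yau \cite{Yau} and Royden \cite{R} control a holomorphic map by pointwise curvature bounds on its domain and target. For a compact domain, they are proved by computing a Laplacian at a point where the energy density, or the ratio of volume forms, is largest.

Y. Zhang \cite{Z} found two integral inequalities which hold with no curvature hypothesis, and deduced rigidity and degeneracy theorems from them. Tang \cite{T} extended the second one, by the same method, to targets of higher dimension. For the bisectional curvature of the target, Li--Zhang--Zhang \cite{LZZ} obtained a version of the first one involving the minimal Harder--Narasimhan slope of the domain, as an application of the Uhlenbeck--Yau continuity method.

\subsection{Motivations}
Since the curvatures have no sign, the proofs in \cite{Z,T} avoid the maximum principle. For the first inequality, Zhang applies the Chern--Lu formula to $\log(|df|^2+\epsilon)$ and controls the gradient terms by Kato's inequality where $df\ne0$. He then extends the estimate across the analytic set $\{df=0\}$, integrates, and lets $\epsilon\to0$ by dominated convergence, using that this set has measure zero.

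Our aim is to remove all of these steps. Both sides of the inequality turn out to depend only on the conformal class of the domain metric, once the Gauduchon representative is fixed. If the inequality failed, some metric in that class would violate it \emph{at every point}, and this the maximum principle forbids.

\subsection{Main results: integral inequalities for holomorphic maps}
Manifolds are assumed connected. The following are \cite[Theorems 1.1 and 1.2]{Z}. The functions $\lambda_\omega$ and $\kappa_\eta$ are recalled in Notation \ref{not}.

\begin{thm}\label{main}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, and choose $\phi\in C^\infty(X,\mathbb R)$ so that $e^\phi\omega$ is Gauduchon. Then every non-constant holomorphic map $f$ from $X$ to a Hermitian manifold $(Y,\eta)$ satisfies
\begin{equation}\label{ineq1}
\int_X\lambda_\omega\, e^{(n-1)\phi}\omega^n\le n\int_X f^*\kappa_\eta\cdot e^{(n-1)\phi}f^*\eta\wedge\omega^{n-1}.
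\end{equation}
\end{thm}

\begin{thm}\label{main2}
In the same setting, suppose that $\dim_{\mathbb C}Y=n$ and that $f$ is non-degenerate, i.e.\ $df$ is invertible somewhere. Then
\begin{equation}\label{ineq2}
\int_X R_\omega\, e^{(n-1)\phi}\omega^n\le n\int_X e^{(n-1)\phi}f^*\Ric(\eta)\wedge\omega^{n-1},
\end{equation}
where $R_\omega$ is the Chern scalar curvature and $\Ric(\eta)$ is the Chern Ricci form.
\end{thm}

Such a $\phi$ always exists by Gauduchon's theorem \cite{G1}. If $\omega$ is itself Gauduchon, any constant will do.

\subsection{Outline of the proof and an application}
Put
\begin{equation}\label{defD}
\Lambda_\omega=\tr_\omega f^*\eta,\qquad D_\omega=\lambda_\omega-f^*\kappa_\eta\cdot\Lambda_\omega,\qquad d\mu=e^{(n-1)\phi}\omega^n.
\end{equation}
Since $\Lambda_\omega\,\omega^n=nf^*\eta\wedge\omega^{n-1}$, inequality \eqref{ineq1} says that $\int_XD_\omega\,d\mu\le0$. The proof rests on the two relations
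$$\Delta_\omega\Lambda_\omega\ge D_\omega\Lambda_\omega,\qquad D_{e^u\omega}=e^{-u}(D_\omega-\Delta_\omega u).$$
By the first, $D_\omega$ cannot be positive everywhere, whatever the metric $\omega$. By the second, if $D_\omega$ had positive integral, a conformal change would make it positive everywhere.

The ingredients are classical. Turning an integral sign condition into a pointwise one by a conformal change is Gauduchon's method \cite{G1,G2}. It is used for scalar curvature in \cite{Ya}, and for vector bundles, where it combines with the Kobayashi--Wu vanishing theorem \cite{KW}, in \cite{K,Li,LZZ}. In particular, Lemma \ref{poisson} is the step used in the introduction of \cite{LZZ}. Zhang himself notes in \cite[\S4.2]{Z} that one of his degeneracy corollaries follows from \cite{Ya} and the maximum principle. Our contribution is to apply the method to $D_\omega$, which contains the map and the target curvature, so that it yields the full inequality.

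We include proofs of the Chern--Lu formula and of Royden's inequality, both of which are quoted in \cite{Z}. The one tool we use that is not explicit there is the Fredholm alternative for $\Delta_\omega$. It already underlies the existence of $\phi$.

The same argument identifies the equality case. In Proposition \ref{equal} we answer the question of \cite[\S4.5]{Z}, which was treated there under K\"ahler--Einstein or constant scalar curvature assumptions.

\subsection{Organization}
Section \ref{pre} fixes notation and proves two short lemmas. Section \ref{pf} proves Theorems \ref{main} and \ref{main2}. Section \ref{app}, on which the theorems do not depend, treats equality.

\section{Preliminaries}\label{pre}

\subsection{Curvatures in complex geometry}
Write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Delta_\omega=g^{\bar ji}\partial_i\partial_{\bar j}$. The Chern connection, its curvature and the second Ricci curvature are given by
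\begin{equation}\label{curv}
\Gamma_{ik}^p=g^{\bar qp}\partial_ig_{k\bar q},\qquad R^\omega_{i\bar jk\bar l}=-g_{p\bar l}\,\partial_{\bar j}\Gamma^p_{ik},\qquad R^{(2)}_{k\bar l}=g^{\bar ji}R^\omega_{i\bar jk\bar l}.
\end{equation}
Also $\Ric(\omega)=-\sqrt{-1}\partial\bar\partial\log\det g$ and $R_\omega=\tr_\omega\Ric(\omega)$.

\begin{notation}\label{not}
Let $\lambda_\omega$ be the smallest eigenvalue of $(R^{(2)}_{k\bar l})$ with respect to $g$. Let $m=\dim_{\mathbb C}Y$. At each point of $Y$, let $B$ and $H$ be the maxima of $R^\eta(v,\bar v,w,\bar w)$ and $R^\eta(v,\bar v,v,\bar v)$ over unit $(1,0)$-vectors $v,w$. Set
$$\kappa_\eta=\begin{cases}B&\text{if $\eta$ is not K\"ahler},\\ \max\{H,\tfrac{m+1}{2m}H\}&\text{if $\eta$ is K\"ahler}.\end{cases}$$
These are the functions used in \cite{Z}. Both are continuous.
\end{notation}

Replacing $\omega$ by $e^u\omega$ adds $(\partial_iu)\delta^p_k$ to $\Gamma^p_{ik}$. By \eqref{curv}, it therefore subtracts $(\Delta_\omega u)g_{k\bar l}$ from $R^{(2)}_{k\bar l}$. Hence
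\begin{equation}\label{conf}
\lambda_{e^u\omega}=e^{-u}(\lambda_\omega-\Delta_\omega u).
\end{equation}

A local holomorphic frame $(e_k)$ of $T^{1,0}X$ is \emph{normal at $x$} if its Gram matrix $G$ satisfies $G(x)=I$ and $dG(x)=0$. In coordinates centered at $x$ with $g_{i\bar j}(x)=\delta_{ij}$, one such frame is $e_k=\partial_k-\sum_{i,l}\partial_ig_{k\bar l}(x)\,z^i\partial_l$. The formulas \eqref{curv} hold with $k,l,p,q$ referring to any holomorphic frame, so
\begin{equation}\label{normal}
\partial_i\partial_{\bar j}G_{k\bar l}(x)=-R^\omega_{i\bar jk\bar l}(x).
\end{equation}

\subsection{Royden's trick}
The next lemma is due to Royden \cite{R}. The proof is a Gaussian form of the usual averaging argument; compare Zheng's proof in \cite[Appendix]{Ni}.

\begin{lem}\label{royden}
If $v_1,\dots,v_n\in T^{1,0}_yY$ and $\Lambda=\sum_i|v_i|^2$, then
$$Q:=\sum_{i,k}R^\eta(v_i,\bar v_i,v_k,\bar v_k)\le\kappa_\eta(y)\Lambda^2.$$
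\end{lem}

\begin{proof}
If $\eta$ is not K\"ahler, bound each term by $B|v_i|^2|v_k|^2$. If $\eta$ is K\"ahler, let $Z=\sum_i\xi_iv_i$, where the $\xi_i$ are independent standard complex Gaussians. Then $\mathbb E(\xi_i\bar\xi_j\xi_k\bar\xi_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$, and the K\"ahler symmetries give
\begin{equation}\label{gauss}
2Q=\mathbb E\,R^\eta(Z,\bar Z,Z,\bar Z)\le H\,\mathbb E|Z|^4=H\big(\Lambda^2+\tr(A^2)\big),
\end{equation}
where $A_{kl}=\langle v_k,v_l\rangle$. The matrix $A$ is nonnegative, with trace $\Lambda$ and rank at most $m$. Thus $\Lambda^2/m\le\tr(A^2)\le\Lambda^2$, and the claim follows for either sign of $H$.
\end{proof}

\subsection{Gauduchon metrics}\label{gaud}
That $e^\phi\omega$ is Gauduchon means $\partial\bar\partial(e^\phi\omega)^{n-1}=0$. By Stokes' theorem,
$$\int_X\Delta_\omega u\,d\mu=n\int_X\sqrt{-1}\partial\bar\partial u\wedge(e^\phi\omega)^{n-1}=0\qquad(u\in C^2(X)).$$
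Conversely, every $F\in C^\alpha(X)$, $0<\alpha<1$, with $\int_XF\,d\mu=0$ equals $\Delta_\omega u$ for some $u\in C^{2,\alpha}(X)$, and $u$ is smooth if $F$ is. Indeed, up to a constant factor and first order terms, $\Delta_\omega$ is the Laplace--Beltrami operator, so it is Fredholm of index zero. Its kernel consists of the constants, by the strong maximum principle. Its range thus has codimension one, and must be the whole space of functions of integral zero.

\begin{lem}\label{poisson}
If $D$ is a continuous real function with $\int_XD\,d\mu>0$, then there is $u\in C^\infty(X,\mathbb R)$ with $\Delta_\omega u<D$ on $X$.
\end{lem}

\begin{proof}
Let $2c>0$ be the $\mu$-average of $D$, and take a smooth $F$ with $|F-D|<c$. The average $c'$ of $F$ exceeds $c$, so $F-c'<D$. Solve $\Delta_\omega u=F-c'$.
\end{proof}

\section{Proofs of integral inequalities}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
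We use the notation \eqref{defD}.

\emph{Step 1: for every Hermitian metric $\omega$ on $X$,}
\begin{equation}\label{point}
\Delta_\omega\Lambda_\omega\ge D_\omega\Lambda_\omega.
\end{equation}
Take frames $(e_k)$ and $(\varepsilon_\alpha)$ as above, normal at $x$ and at $f(x)$, with Gram matrices $G$ and $P$. Write $df(e_k)=a^\alpha_k\varepsilon_\alpha$, so that the $a^\alpha_k$ are holomorphic and
$$\Lambda_\omega=G^{\bar lk}\cdot(P_{\alpha\bar\beta}\circ f)\cdot a^\alpha_k\overline{a^\beta_l}.$$
The first two factors have zero differential at $x$, so the Laplacian there has no cross terms. With $v_k=df(e_k(x))$, equation \eqref{normal} gives the Chern--Lu formula \cite{Ch,Lu}
\begin{equation}\label{cl}
\Delta_\omega\Lambda_\omega(x)=\sum_{k,l}R^{(2)}_{l\bar k}\langle v_k,v_l\rangle-\sum_{i,k}R^\eta(v_i,\bar v_i,v_k,\bar v_k)+\sum_{i,k,\alpha}|\partial_ia^\alpha_k|^2.
\end{equation}
The first sum is at least $\lambda_\omega\Lambda_\omega$. The second is at most $f^*\kappa_\eta\cdot\Lambda_\omega^2$, by Lemma \ref{royden}. The third is nonnegative. This proves \eqref{point}.

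\emph{Step 2: the conformal change.} Suppose that $\int_XD_\omega\,d\mu>0$. By Lemma \ref{poisson}, choose $u$ with $\Delta_\omega u<D_\omega$, and set $\tilde\omega=e^u\omega$. Since $\Lambda_{\tilde\omega}=e^{-u}\Lambda_\omega$, equation \eqref{conf} gives
\begin{equation}\label{confD}
D_{\tilde\omega}=e^{-u}(D_\omega-\Delta_\omega u),
\end{equation}
which is positive on $X$. As $f$ is non-constant, the maximum of $\Lambda_{\tilde\omega}$ is positive. At a point where it is attained, Step 1 applied to $\tilde\omega$ yields
$$0\ge\Delta_{\tilde\omega}\Lambda_{\tilde\omega}\ge D_{\tilde\omega}\Lambda_{\tilde\omega}>0,$$
a contradiction. Hence $\int_XD_\omega\,d\mu\le0$, which is \eqref{ineq1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $J=f^*\eta^n/\omega^n$ and $S=R_\omega-\tr_\omega f^*\Ric(\eta)$, so that \eqref{ineq2} reads $\int_XS\,d\mu\le0$. Locally,
$$J=|\det(\partial_if^\alpha)|^2\,\frac{\det(\eta_{\alpha\bar\beta})\circ f}{\det(g_{i\bar j})},$$
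and therefore $\Delta_\omega\log J=S$ wherever $J>0$. If $\int_XS\,d\mu>0$, Lemma \ref{poisson} gives $u$ with $\Delta_\omega u<S$. Since $f$ is non-degenerate, $e^{-u}J$ has a positive maximum. At a maximum point,
$$0\ge\Delta_\omega(\log J-u)=S-\Delta_\omega u>0,$$
again a contradiction.
\end{proof}

\section{Application: characterizing the equality case}\label{app}

For two K\"ahler metrics $\omega,\eta$ on a compact manifold $X$, Theorem \ref{main} applied to the identity map gives
\begin{equation}\label{id}
\int_X\lambda_\omega\,\omega^n\le n\int_X\kappa_\eta\cdot\eta\wedge\omega^{n-1}.
\end{equation}
Zhang \cite[\S4.5]{Z} asked what equality implies. For $n=1$ it always holds, by the Gauss--Bonnet theorem. For $n\ge2$, a conformal change reduces the question to a pointwise one, of the kind studied for Schwarz lemmas in \cite{CN,CLN}.

\begin{prop}\label{equal}
Let $n\ge2$. Equality holds in \eqref{id} if and only if either $\omega$ and $\eta$ are both flat, or $\eta$ has constant negative holomorphic sectional curvature and $\omega$ is a constant multiple of $\eta$.
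\end{prop}

\begin{proof}
If both metrics are flat, then $D_\omega=0$. If $\eta$ has constant holomorphic sectional curvature $H<0$ and $\omega=c\eta$, then $\lambda_\omega=\frac{(n+1)H}{2c}=\kappa_\eta\Lambda_\omega$, and again $D_\omega=0$.

Conversely, suppose that $\int_XD_\omega\,\omega^n=0$. Locally, $\lambda_\omega$ and $H$ are extrema of smooth families of functions indexed by a compact sphere, so $D_\omega$ is Lipschitz. By Subsection \ref{gaud}, there is $u\in C^2(X)$ with $\Delta_\omega u=D_\omega$. Formulas \eqref{point}--\eqref{confD} involve only two derivatives of the metric, so they apply to $\tilde\omega=e^u\omega$. They give $D_{\tilde\omega}=0$ and $\Delta_\omega\Lambda_{\tilde\omega}\ge0$. The latter function has integral zero, so it vanishes. Thus, for $\tilde\omega$, all three estimates following \eqref{cl} are equalities at every point $x$.

The third equality says that $da^\alpha_k(x)=0$. Since $e_k=a^\alpha_k\varepsilon_\alpha$, and a normal frame has zero covariant derivative at $x$, the Chern connections of $\tilde\omega$ and $\eta$ agree:
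$$\Gamma^p_{ik}(\eta)=\Gamma^p_{ik}(\omega)+(\partial_iu)\delta^p_k.$$
Both Christoffel symbols are symmetric in $i,k$. Taking $p=k\ne i$ gives $\partial_iu=0$. Hence $\omega$ and $\eta$ have the same connection.

The second equality forces equality in \eqref{gauss}. The $v_i$ form a basis, so the law of $Z$ has full support, and the holomorphic sectional curvature of $\eta$ at $x$ is the same in all directions. By Schur's lemma it is a constant $H$. We also have
$$\tfrac12H\big(\Lambda^2+\tr(A^2)\big)=\kappa_\eta\Lambda^2.$$
As $A$ has rank $n\ge2$, we have $\tr(A^2)<\Lambda^2$, which excludes $H>0$. If $H=0$, then $\eta$ is flat, and so is $\omega$, which has the same connection. If $H<0$, then $\tr(A^2)=\Lambda^2/n$, so $A$ is scalar and $\eta$ is a pointwise multiple of $\omega$. The factor is constant because both metrics are parallel.
\end{proof}

\end{document}
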